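\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[british]{babel}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\eq}{\mathrm{eq}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Stab}{Stab}

\title{Groups in 1-semi-equational theories}
\author{Claude}
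\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend the Hrushovski--Pillay theorem on one-based groups to the 1-semi-equational theories of Chernikov and Mennen, which need not be stable. Every group interpretable in such a theory is virtually abelian, and every type in it over a model has an invariant global extension that concentrates on a single coset of its own stabiliser. It follows that definable functions between groups are piecewise Freiman homomorphisms. This strengthens the recent theorem, due to Tong and to Gou, Mirabi, Mittal, Tran, and Yang, that these theories interpret no infinite field. The proof shows that a failure of either conclusion produces a definable bipartite graph containing every hypercube as an induced subgraph, and that no Boolean combination of 1-semi-equations does so. We also obtain a converse to a theorem of Chernikov--Starchenko: an expansion of a group has linear Zarankiewicz bounds if and only if it is stable and one-based.
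\end{abstract}
\maketitle

\section{Introduction}
Much of geometric model theory is organised around a dichotomy between structures that behave like modules and structures that behave like fields. Among stable theories, the module-like side is captured by \textit{one-basedness}, and this description is justified by a theorem of Hrushovski and Pillay \cite{HP}. In a one-based theory, every interpretable group is virtually abelian, and every type in it over a model is the generic type of a coset of a connected type-definable subgroup. Consequently, definable subsets of groups are Boolean combinations of cosets, and definable functions between groups are piecewise affine. The absence of infinite fields is a much weaker consequence.

Chernikov and Mennen \cite{CM} introduced a candidate for one-basedness outside stability. A relation is a \textit{1-semi-equation} if, for some $k$, among any $k$ of its fibres with a common point, two are comparable under inclusion. A theory is \textit{1-semi-equational} if each formula $\varphi(x;y)$ is a Boolean combination of formulas defining 1-semi-equations. They showed that the stable 1-semi-equational theories are exactly the one-based ones. Unstable examples include coloured linear orders, ordered vector spaces, and many ordered abelian groups.

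So far, the general evidence that these theories deserve to be called linear has come from extremal combinatorics. Chernikov and Starchenko \cite{CS} proved that their definable relations have the strong Erd\H{o}s--Hajnal property. Tong \cite{Tong} and, independently, Gou, Mirabi, Mittal, Tran, and Yang \cite{Gou} proved that these relations have almost linear Zarankiewicz bounds, extending results of \cite{BCSTT, CM}. This solved the problem, posed in \cite{CM}, of showing that no infinite field is definable. To our knowledge, no general structure theorem for groups in these theories was known. Our main result is that both halves of the Hrushovski--Pillay theorem hold.

\begin{theorem}[Theorems \ref{cubethm} and \ref{cosetthm}, Corollary \ref{virtab}]\label{intromain}
Let $T$ be a 1-semi-equational theory, let $M\models T$, and let $G$ be a group interpretable over $M$.
\begin{enumerate}[(i)]
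\item $G$ has a definable abelian normal subgroup of finite index.
\item Let $p\in S_G(M)$. Then $H_p:=\{ab^{-1}: a,b\models p\}$ is a type-definable subgroup of $G$, and $p$ has a global $M$-invariant extension whose stabiliser is $H_p$.
\end{enumerate}
\end{theorem}

Thus, every type over a model is the restriction of a translation-invariant type of a coset. When $T$ is stable, this says precisely that $p$ is the generic type of that coset. We deduce that definable functions between groups are piecewise Freiman homomorphisms of any prescribed order (Corollary \ref{functions}), and that every \textit{stable} definable subset of a group is a Boolean combination of cosets (Proposition \ref{stablesets}). The ordered group of reals shows that neither statement can be improved to its classical form (Remark \ref{sharp}).

Part (i) comes from a statement about a single equation, which holds in every group and involves no definability.

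\begin{theorem}[Theorem \ref{groupthm}]\label{introgroup}
A group $G$ is virtually abelian if and only if the relation
\[\Pi_G:=\{((x_1,x_2),(y_1,y_2))\in G^2\times G^2: x_1y_1x_2y_2=1\}\]
is a Boolean combination of 1-semi-equations, if and only if $\Pi_G$ has linear Zarankiewicz bounds.
\end{theorem}

Chernikov and Starchenko \cite{CS} proved that one-based theories have linear Zarankiewicz bounds. They also showed that the converse fails, as Hrushovski's \textit{ab initio} structures have such bounds too. We show that the converse does hold for groups, with no tameness assumption.

\begin{theorem}[Theorem \ref{conversethm}]\label{introconverse}
The theory of an expansion of a group has linear Zarankiewicz bounds if and only if it is stable and one-based.
\end{theorem}

The proof of Hrushovski and Pillay relies on canonical bases and generic types, which are not available here. We replace them with one forbidden configuration. Call a relation \textit{cube-free} if it omits some hypercube as an induced bipartite subgraph. In Section \ref{seccubes}, we show that Boolean combinations of 1-semi-equations are cube-free. In Sections \ref{secgroups} and \ref{sectypes}, we build hypercubes from a failure of (i) and (ii) respectively. Hypercubes are too sparse to be excluded by almost linear Zarankiewicz bounds (Remark \ref{sparse}), and we do not use the results of \cite{Tong, Gou}. Since only cube-freeness matters, Theorem \ref{intromain} also holds in every reduct of a 1-semi-equational theory, and in every theory that is locally trace definable in one, in the sense of Walsberg \cite{Walsberg}.

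Several ingredients have precedents. In communication complexity, it is known that hypercubes are not Boolean combinations of boundedly many relations of the form $f(x)=g(y)$ \cite{HHH, HWZ}, and Ramsey's theorem is used to symmetrise such representations in \cite{FHHH}. Forrest and Runde \cite{FR} showed that $G$ is virtually abelian if and only if $\{(g,g^{-1}):g\in G\}$ is a Boolean combination of cosets in $G^2$. As $\Pi_G$ is the bipartite Cayley graph of this set, Theorem \ref{introgroup} strengthens their result. The use of semigroups of types to study unstable groups goes back to Newelski \cite{Newelski}, and the structure theory of linear o-minimal expansions of groups is due to Loveys and Peterzil \cite{LP}.

\section{Preliminaries}
This section fixes our conventions and records the results that we quote. Throughout, $[n]:=\{1,\dots,n\}$, theories are complete, and Boolean combinations are finite.

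\subsection{Relations and hypercubes}
The \textit{fibres} of a relation $R\subseteq X\times Y$ are the sets $R_y:=\{x\in X: R(x,y)\}$ for $y\in Y$. We often view $R$ as a bipartite graph. A relation $E\subseteq X'\times Y'$ is a \textit{pullback} of $R$ if there are maps $f:X'\to X$ and $g:Y'\to Y$ such that $E(x,y)\Leftrightarrow R(f(x),g(y))$. The relation $R$ is \textit{stable} if the order $<$ on $\N$ is not a pullback of $R$.

\begin{defn}[{\cite{CM}}]
Let $k\geq 2$. A relation $R\subseteq X\times Y$ is a \textit{$(k,1)$-semi-equation} if, whenever $R_{y_1}\cap\dots\cap R_{y_k}\neq\emptyset$, we have $R_{y_i}\subseteq R_{y_j}$ for some $i\neq j$. It is a \textit{1-semi-equation} if this holds for some $k$, and it is \textit{weakly normal} if this holds for some $k$ with $=$ in place of $\subseteq$.
\end{defn}

A $(k,1)$-semi-equation is also a $(k+1,1)$-semi-equation. Pullbacks of $(k,1)$-semi-equations are $(k,1)$-semi-equations, and a relation is a $(k,1)$-semi-equation as soon as all of its restrictions to finite sets are.

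A relation $R$ has \textit{linear Zarankiewicz bounds} if for each $t$ there is $C$ such that $|R\cap(A\times B)|\leq Cn$ whenever $|A|=|B|=n$ and $R\cap (A\times B)$ is $K_{t,t}$-free. For \textit{almost linear} bounds, replace $Cn$ by $C_\varepsilon n^{1+\varepsilon}$, for every $\varepsilon>0$.

\begin{defn}
The \textit{hypercube} $Q_n$ is the relation $|I\triangle J|=1$ between the subsets $I\subseteq[n]$ of even size and the subsets $J\subseteq [n]$ of odd size. Say that $R$ \textit{contains} $Q_n$ if $Q_n$ is a pullback of $R$, and that $R$ is \textit{cube-free} if there is $n$ such that $R$ does not contain $Q_n$.
\end{defn}

For $n\geq3$, distinct vertices of $Q_n$ have distinct neighbourhoods, so containing $Q_n$ is the same as having an induced copy of it.

A theory is \textit{cube-free}, or has \textit{linear Zarankiewicz bounds}, if this is true of the relation defined by each formula $\varphi(x;y)$, where $x,y$ are finite tuples. Any relation defined with parameters, or on imaginary sorts, is a pullback of one of these. Hence cube-freeness passes to $T^{\eq}$ with parameters. For the same reason, it passes to reducts and to locally trace definable theories. Cube-free theories are NIP, since every finite relation is a pullback of any formula with the independence property.

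\subsection{Groups}
A group is \textit{virtually abelian} if it has an abelian subgroup of finite index, which may then be taken to be normal. The \textit{FC-centre} of $G$ is the normal subgroup consisting of those $g$ whose centraliser $C_G(g)$ has finite index.

\begin{fact}[Neumann \cite{Neumann}]\label{neumann}
No group is covered by finitely many cosets of subgroups of infinite index.
\end{fact}

\begin{fact}[{Hrushovski--Pillay \cite{HP}; see also \cite[Chapter 4]{Pillay}}]\label{HPfact}
A stable theory is one-based if and only if every formula $\varphi(x;y)$ is a Boolean combination of weakly normal formulas. A stable expansion of a group $G$ is one-based if and only if, for all $n$, every definable subset of $G^n$ is a Boolean combination of cosets of definable subgroups.
\end{fact}

\subsection{Invariant types}
We refer to \cite{Simon} for background. We work in a monster model $\UU$ of $T^{\eq}$, so `definable' includes `interpretable', and $M$ is always a small model. For an $M$-definable group $G$ and $B\supseteq M$, we write $S_G(B)$ for the space of complete types over $B$ concentrating on $G$. The \textit{stabiliser} of $q\in S_G(\UU)$ is $\Stab(q):=\{g\in G(\UU): gq=q\}$.

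A global type $q$ is \textit{$M$-invariant} if it is fixed by $\operatorname{Aut}(\UU/M)$; this is a closed condition. In that case, for $b\models q|Ma$, the type $\tp(a,b/M)$ depends only on $\tp(a/M)$ and $q$, and it depends continuously on $q$. The image of an $M$-invariant type under an $M$-definable function is $M$-invariant. The \textit{product} of $M$-invariant types $q$ and $r$, in this order, is the $M$-invariant type whose restriction to each small $B\supseteq M$ is $\tp(b,c/B)$, where $b\models q|B$ and $c\models r|Bb$. This product is associative.

A global type $q$ is an \textit{heir} over $M$ if, whenever $\varphi(x,y)$ is over $M$ and $\varphi(x,a)\in q$, there is $a'\in M$ with $\varphi(x,a')\in q$. In that case, $\tp(a/Mb)$ is finitely satisfiable in $M$ for $b\models q|Ma$. Any type that is finitely satisfiable in $M$ has a global $M$-invariant extension.

\begin{fact}[Chernikov--Kaplan \cite{CK}]\label{heir}
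If $T$ is NIP, then every complete type over $M$ has a global extension that is both $M$-invariant and an heir over $M$.
\end{fact}

This is \cite[Proposition 3.7(2)]{CK} applied to finite satisfiability. Its hypothesis holds by \cite[Corollary 3.13]{CK}, and in an NIP theory a global type that does not fork over $M$ is $M$-invariant.

\begin{fact}[{Sauer--Shelah; see \cite[Chapter 6]{Simon}}]\label{sauer}
Let $T$ be NIP, and let $\Delta$ be a finite set of formulas $\varphi(x,y)$ with parameters. There is a polynomial $F$ such that, for all $b_1,\dots,b_N$, the family of truth values $(\varphi(a,b_l):\varphi\in\Delta,\ l\in[N])$ takes at most $F(N)$ values as $a$ varies.
\end{fact}

\section{Omitting hypercubes}\label{seccubes}
The aim of this section is the following theorem, which is the only place where we work directly with 1-semi-equations.

\begin{theorem}\label{cubethm}
Every Boolean combination of 1-semi-equations is cube-free. In particular, every 1-semi-equational theory is cube-free.
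\end{theorem}

We will only use two consecutive layers of the hypercube. Ramsey's theorem reduces the problem to relations between these layers that depend only on order types. We then show that a bounded number of such 1-semi-equations must agree on some edge and some non-edge.

Fix $m\geq 2$. Write $[\Q]^m$ for the set of $m$-element subsets of $\Q$, identified with increasing tuples $v=(v_1,\dots,v_m)$, and put $v_0:=-\infty$ and $v_{m+1}:=+\infty$. Say that $E\subseteq[\Q]^{m-1}\times[\Q]^m$ is \textit{order-invariant} if it is preserved by $\operatorname{Aut}(\Q,<)$. Then the truth of $E(u,v)$ depends only on the order type of the tuple $(u,v)$, and the truth of $E_v\subseteq E_{v'}$ depends only on the order type of $(v,v')$.

For $1\leq i\leq j\leq m$, say that $(u,v)$ has \textit{pattern} $(i,j)$ if
\[u_l=v_l\ \text{ for }l<i,\qquad v_l<u_l<v_{l+1}\ \text{ for }i\leq l<j,\qquad u_l=v_{l+1}\ \text{ for }l\geq j.\]
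This determines the order type of $(u,v)$, and we write $E[i,j]$ for the truth value of $E(u,v)$. Note that $v\setminus u=\{v_i,\dots,v_j\}$, so $u\subseteq v$ if and only if $i=j$.

\begin{lemma}\label{sandwich}
Let $E$ be an order-invariant $(k,1)$-semi-equation, and let $i<j$. Suppose that there is $(u^*,v^*)\in E$ with $v^*_i,\dots,v^*_j\notin u^*$. Then
\[E[i,i]\wedge E[j,j]\ \Longrightarrow\ E[i,j]\ \Longrightarrow\ E[i,i]\vee E[j,j].\]
\end{lemma}
\begin{proof}
Write $v\prec v'$ if $v_l=v'_l$ for all $l\notin\{i,\dots,j\}$ and
\[v_i<v'_i<v_{i+1}<v'_{i+1}<\dots<v_j<v'_j.\]
This determines the order type of $(v,v')$. For $s\in[k]$, obtain $v^s$ from $v^*$ by adding $s\varepsilon$ to the entries in positions $i,\dots,j$. If $\varepsilon\in\Q^+$ is small enough, then $v^s\prec v^{s'}$ for $s<s'$, and each $(u^*,v^s)$ has the same order type as $(u^*,v^*)$. The $k$ fibres $E_{v^s}$ therefore contain $u^*$, so two of them are comparable. By order-invariance, either $v\prec v'$ always implies $E_v\subseteq E_{v'}$, or it always implies $E_v\supseteq E_{v'}$.

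Now let $u:=\{1,\dots,m-1\}$, and set
\begin{gather*}
v:=\{1,\dots,i-1\}\cup\{i-\tfrac12,i+\tfrac12,\dots,j-\tfrac12\}\cup\{j,\dots,m-1\},\\
v^-:=u\cup\{i-\tfrac23\},\qquad v^+:=u\cup\{j-\tfrac13\}.
\end{gather*}
Then $v^-\prec v\prec v^+$, so in both cases $E_{v^-}\cap E_{v^+}\subseteq E_v\subseteq E_{v^-}\cup E_{v^+}$. The pairs $(u,v^-)$, $(u,v)$, and $(u,v^+)$ have patterns $(i,i)$, $(i,j)$, and $(j,j)$ respectively, and the lemma follows.
\end{proof}

\begin{lemma}\label{shift}
Let $E$ be an order-invariant $(k,1)$-semi-equation, and let $K\subseteq[m]$ have size $k$. If $E[i,i]$ holds for all $i\in K$, then $E[i,j]$ holds for some $i<j$ in $K$.
\end{lemma}
\begin{proof}
Let $u:=\{1,\dots,m-1\}$ and $w^i:=u\cup\{i-\frac12\}$. The fibres $E_{w^i}$ for $i\in K$ all contain $u$, so there are $i<j$ in $K$ such that $E_{w^i}$ and $E_{w^j}$ are comparable. It suffices to verify the hypothesis of Lemma \ref{sandwich} for $i,j$.

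Suppose first that $E_{w^i}\subseteq E_{w^j}$. Consider the operation on $v\in[\Q]^m$ that deletes $v_i$ and inserts any rational from the interval $(v_j,v_{j+1})$. If the result is $v'$, then $(v,v')$ has the same order type as $(w^i,w^j)$, so $E_v\subseteq E_{v'}$. Starting from $w^i$, apply this operation $j-i+1$ times, always inserting a non-integer. We obtain $v^*$ with $u\in E_{v^*}$ whose entries in positions $i,\dots,j$ are the inserted numbers, and these do not lie in $u$.

If instead $E_{w^j}\subseteq E_{w^i}$, start from $w^j$ and use the operation that deletes $v_j$ and inserts a non-integer from $(v_{i-1},v_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubethm}]
Let $R\subseteq X\times Y$ be a Boolean combination of $(k,1)$-semi-equations $R^{(1)},\dots,R^{(d)}$. By Ramsey's theorem, there is an odd $m$ with the following property: whenever the elements of $[m]$ and the pairs from $[m]$ are coloured with $2^d$ colours, there is a $k$-element set $K\subseteq[m]$ in which all elements have the same colour and all pairs have the same colour.

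Suppose that $R$ contains every hypercube. Then, for each $n$, there are maps $f,g$ on the $(m-1)$-element and $m$-element subsets of $[n]$ such that $R(f(u),g(v))\Leftrightarrow u\subseteq v$. There are finitely many order types of pairs $(u,v)$, and a pair is determined by its order type and the set $u\cup v$. Starting from a larger $n$ and applying Ramsey's theorem once for each order type, we may thus assume that the truth value of each $R^{(e)}(f(u),g(v))$ depends only on the order type of $(u,v)$.

The same assignment of truth values occurs for arbitrarily large $n$, and it defines order-invariant relations $E^{(1)},\dots,E^{(d)}\subseteq[\Q]^{m-1}\times[\Q]^m$. Each finite restriction of $E^{(e)}$ is a pullback of $R^{(e)}$, so $E^{(e)}$ is a $(k,1)$-semi-equation. Moreover, the relation $u\subseteq v$ is a Boolean combination of the $E^{(e)}$.

Colour $i\in[m]$ by $(E^{(e)}[i,i])_{e\in[d]}$, colour each pair $i<j$ by $(E^{(e)}[i,j])_{e\in[d]}$, and take $K$ as above. Fix $i<j$ in $K$ and $e\in[d]$. If $E^{(e)}[i,i]$ holds, then so does $E^{(e)}[i,j]$, by Lemma \ref{shift} and the choice of $K$. Conversely, if $E^{(e)}[i,j]$ holds, then any pair with pattern $(i,j)$ satisfies the hypothesis of Lemma \ref{sandwich}, so $E^{(e)}[i,i]$ holds by that lemma and the choice of $K$. Hence no Boolean combination of the $E^{(e)}$ distinguishes the patterns $(i,i)$ and $(i,j)$. But inclusion does.
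\end{proof}

Linear Zarankiewicz bounds are a second source of cube-free theories. The second half of the next proof is a version of the superlinear lower bound for incidences between points and rectangles; see \cite{BCSTT}.

\begin{prop}\label{linearcube}
A relation with linear Zarankiewicz bounds is cube-free. A theory with linear Zarankiewicz bounds is stable and cube-free.
\end{prop}
\begin{proof}
The sets of sizes $m-1$ and $m$ induce an $m$-regular $K_{2,2}$-free subgraph of $Q_{2m-1}$. This proves the first statement.

Suppose that $\varphi(x;y)$ is unstable, and let $m\geq2$. Let $A:=[m]^m$, and let $B$ be the set of words of length $m$ over $[m]\cup\{*\}$ with exactly one $*$. Join $a\in A$ to $b\in B$ if they agree away from the $*$. This graph is $m$-regular and $K_{2,2}$-free, so distinct vertices have distinct neighbourhoods. The words in $A$ with a given prefix form an interval in the lexicographic order, and those with a given suffix form an interval in the lexicographic order read from the right. Thus, for every $m$, this graph is a pullback, and hence an induced subgraph, of the relation
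\[\neg\varphi(x_1;y_1)\wedge\varphi(x_1;y_2)\wedge\neg\varphi(x_2;y_3)\wedge\varphi(x_2;y_4),\]
which therefore does not have linear Zarankiewicz bounds.
\end{proof}

\begin{remark}\label{sparse}
By the edge-isoperimetric inequality, a subgraph of a hypercube with $N$ vertices has at most $\frac12N\log_2N$ edges. So the disjoint union of all hypercubes has almost linear Zarankiewicz bounds, although it is not cube-free.
\end{remark}

\section{Virtually abelian groups}\label{secgroups}
In this section, we prove Theorem \ref{introgroup} and deduce the first half of Theorem \ref{intromain}. Recall that $\Pi_G\subseteq G^2\times G^2$ is the relation $x_1y_1x_2y_2=1$.

\begin{theorem}\label{groupthm}
For any group $G$, the following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is virtually abelian.
\item $\Pi_G$ is a Boolean combination of 1-semi-equations.
\item $\Pi_G$ has linear Zarankiewicz bounds.
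\item $\Pi_G$ is cube-free.
\end{enumerate}
\end{theorem}

The main task is to find hypercubes in $\Pi_G$. The idea is that, given a sequence of involutions in a group, two ordered subproducts that differ in a single factor have a quotient that is again an involution. Although $G$ may have no involutions, the wreath product of $G$ with a group of order two has many, and $\Pi_G$ detects them. We choose them generically, so that no further edges appear.

\begin{prop}\label{wreath}
If the FC-centre $F$ of $G$ has infinite index, then $\Pi_G$ contains every hypercube.
\end{prop}
\begin{proof}
Let $W:=(G\times G)\rtimes\langle\sigma\rangle$, where $\sigma$ has order two and $\sigma(g,h)\sigma=(h,g)$. The square of $(g,h)\sigma$ is $(gh,hg)$, so $(g,h)\sigma$ is an involution if and only if $gh=1$. In particular, $r(t):=(t,t^{-1})\sigma$ is an involution for all $t\in G$.

Call $z\in W$ \textit{good} if either $z=(g,h)$ with $g,h\notin F$, or $z\notin G\times G$ and $z$ is not an involution. As $F$ is a normal subgroup of $G$, the set of good elements is closed under conjugation and inversion.

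\begin{claim}\label{generic}
Suppose that $z\in W$ is good or lies outside $G\times G$. Then the set of $t\in G$ for which $zr(t)$ is not good is covered by at most two cosets of subgroups of infinite index.
\end{claim}
\begin{proof}[Proof of Claim]
If $z=(g,h)\sigma$, then $zr(t)=(gt^{-1},ht)$, which is good unless $t\in Fg\cup h^{-1}F$. Otherwise, $z=(g,h)$ with $h\notin F$, and $zr(t)=(gt,ht^{-1})\sigma$. This is good unless $tht^{-1}=g^{-1}$. The set of such $t$ is empty or a coset of $C_G(h)$, which has infinite index.
\end{proof}

Given $t_1,\dots,t_n\in G$ and $I\subseteq[n]$, let $w_I$ be the product of the $r(t_i)$ for $i\in I$, in increasing order of $i$. Then $w_I\in G\times G$ if and only if $|I|$ is even. If $I\triangle J=\{i\}$, then $w_J^{-1}w_I$ is conjugate to the involution $r(t_i)$. We choose $t_1,t_2,\dots$ inductively so that, for every $n$,
\begin{equation}\label{good}
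w_J^{-1}w_I\text{ is good whenever }I,J\subseteq[n]\text{ and }|I\triangle J|\geq2.
\end{equation}

Suppose that $t_1,\dots,t_{n-1}$ have been chosen, and consider $I,J$ as in \eqref{good}. If $n\notin I\triangle J$, then $w_J^{-1}w_I$ is conjugate to $w_{J\setminus\{n\}}^{-1}w_{I\setminus\{n\}}$, so it is good for any choice of $t_n$. Otherwise, up to inversion, $n\in I\setminus J$. Then $w_J^{-1}w_I=zr(t_n)$, where $z:=w_J^{-1}w_{I\setminus\{n\}}$. If $|I\triangle J|=2$, then $z\notin G\times G$, and if $|I\triangle J|>2$, then $z$ is good. By Claim \ref{generic} and Fact \ref{neumann}, some $t_n$ works for all of the finitely many pairs $I,J$.

Finally, for $|I|$ even and $|J|$ odd, write $w_I=(x^I_1,x^I_2)$ and $w_J^{-1}=(y^J_1,y^J_2)\sigma$. Then $x^I_1y^J_1x^I_2y^J_2=1$ if and only if $w_Iw_J^{-1}=(x^I_1y^J_1,x^I_2y^J_2)\sigma$ is an involution. This element is conjugate to $w_J^{-1}w_I$, so by \eqref{good} it is an involution exactly when $|I\triangle J|=1$.
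\end{proof}

The remaining case is a standard argument.

\begin{lemma}\label{FCcase}
If the FC-centre $F$ of $G$ has finite index and $G$ is not virtually abelian, then every finite relation is a pullback of $\Pi_G$.
\end{lemma}
\begin{proof}
Choose $a_i,b_i\in F$ inductively as follows. The elements of $F$ that commute with $a_1,b_1,\dots,a_{i-1},b_{i-1}$ form a subgroup of finite index in $G$, which is therefore non-abelian; let $a_i,b_i$ be non-commuting elements of it. For finite $J\subseteq\N^+$, put $b_J:=\prod_{j\in J}b_j$. Then $\Pi_G((a_i,a_i^{-1}),(b_J,b_J^{-1}))$ holds if and only if $a_i$ commutes with $b_J$, that is, if and only if $i\notin J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groupthm}]
Each of (ii) and (iii) implies (iv), by Theorem \ref{cubethm} and Proposition \ref{linearcube}. By Proposition \ref{wreath} and Lemma \ref{FCcase}, (iv) implies (i).

Assume (i), and let $A$ be an abelian normal subgroup of finite index. Restrict each of the four variables to a coset of $A$, say $x_i\in Ag_i$ and $y_i\in Ah_i$. Moving the factors from $A$ to the left and reordering them, we get
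\[x_1y_1x_2y_2=\alpha(x_1,x_2)\,\beta(y_1,y_2)\,g_1h_1g_2h_2\]
for some functions $\alpha,\beta$ with values in $A$. So any two fibres of this restriction of $\Pi_G$ are equal or disjoint, and $\Pi_G$ is a finite union of relations with this property. Such a relation is a $(2,1)$-semi-equation, which gives (ii). It is also a vertex-disjoint union of complete bipartite graphs, so its $K_{t,t}$-free induced subgraphs on $2n$ vertices have at most $2(t-1)n$ edges. Summing over the finite union gives (iii).
\end{proof}

\begin{cor}\label{virtab}
Let $T$ be cube-free. Every $M$-definable group $G$ has an $M$-definable abelian normal subgroup of finite index.
\end{cor}
\begin{proof}
By Theorem \ref{groupthm}, $G$ has an abelian normal subgroup $A$ of finite index. The subgroups $C_G(a)$ for $a\in A$ contain $A$, so there are only finitely many of them, and $C_G(A)$ is definable. The centre of $C_G(A)$ is definable, abelian, normal in $G$, and contains $A$. Since $M\prec\UU$, there is such a subgroup with parameters in $M$.
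\end{proof}

\begin{remark}
Let $\beta:A\times B\to C$ be a definable biadditive map of abelian groups in a cube-free theory. Give $A\times B\times C$ the group law $(a,b,c)(a',b',c'):=(a+a',b+b',c+c'+\beta(a,b'))$. Then $(a,0,0)$ commutes with $(0,b,0)$ exactly when $\beta(a,b)=0$. By Corollary \ref{virtab}, $\beta$ vanishes on $A_0\times B_0$ for some subgroups $A_0,B_0$ of finite index. In particular, every definable ring has an additive subgroup of finite index on which multiplication is zero. This recovers the non-interpretability of infinite fields proved in \cite{Tong, Gou}.
\end{remark}

\section{Types and cosets}\label{sectypes}
We now turn to the second half of Theorem \ref{intromain}.

\begin{theorem}\label{cosetthm}
Let $T$ be cube-free, let $G$ be an $M$-definable group, and let $p\in S_G(M)$. Then $p$ has a global $M$-invariant extension $\hat p$ such that
\[\Stab(\hat p)=H_p:=\{ab^{-1}:a,b\models p\}.\]
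In particular, $H_p$ is a subgroup of $G$, type-definable over $M$, and $p$ concentrates on a single right coset of $H_p$.
\end{theorem}

Corollary \ref{virtab} will reduce the theorem to the abelian case. Until the final proof, we therefore assume that $T$ is cube-free and that $G$ is abelian, written additively, and we fix $p\in S_G(M)$.

Let $\Inv\subseteq S_G(\UU)$ be the compact space of $M$-invariant types. For $q,r\in\Inv$, let $q*r\in\Inv$ be the image under addition of the product of $q$ and $r$. This makes $\Inv$ a monoid, not necessarily commutative, whose identity is the type of $0$. It acts on $S_G(M)$ on the right: for $p'\in S_G(M)$,
\[p'*q:=\tp(a+b/M),\qquad\text{where }a\models p'\text{ and }b\models q|Ma.\]
The map $q\mapsto p'*q$ is continuous. Writing $-q$ for the image of a type $q$ under negation, we have $-(p'*q)=(-p')*(-q)$. The set
\[\cS:=\{s\in\Inv: p*s=p\}\]
is a closed submonoid of $\Inv$.

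The proof has three steps. First, cube-freeness shows that the effect on $p$ of adding or subtracting an invariant extension of $p$ can be undone by a further invariant summand; this supplies elements of $\cS$. Second, NIP shows that finitely many summands from $\cS$ can be made indistinguishable by adding one more. Third, invariant heirs allow us to apply these two facts to arbitrary realisations of $p$.

\begin{lemma}\label{undo}
Let $q\in\Inv$ extend $p$. Then there are $\epsilon\in\{1,-1\}$ and $t\in\Inv$ such that $(\epsilon q)*t\in\cS$.
\end{lemma}
\begin{proof}
The set
\[Z:=\{p*(\epsilon q)*t:\epsilon\in\{1,-1\},\ t\in\Inv\}\subseteq S_G(M)\]
is closed, being the union of two continuous images of $\Inv$. Suppose for a contradiction that $p\notin Z$. Then also $-p\notin Z$. Indeed, if $p*u=-p$ with $u=(\epsilon q)*t$, then $(-p)*(-u)=p$, and so $p=p*u*(-u)\in Z$. Hence $\{p,-p\}$ is disjoint from the closed set $Z\cup-Z$. Choose a formula $\varphi(x)$ over $M$ that lies in $p$ and in $-p$, but in no member of $Z\cup-Z$.

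Take $a_1,\dots,a_n$ with $a_i\models q|Ma_1\dots a_{i-1}$, and put $a_I:=\sum_{i\in I}a_i$ for $I\subseteq[n]$. If $I\triangle J=\{i_1<\dots<i_m\}$ with $m\geq1$, then
\[a_I-a_J=\pm(a_{i_1}+\epsilon_2a_{i_2}+\dots+\epsilon_ma_{i_m})\]
for some signs $\epsilon_2,\dots,\epsilon_m$. The sum in brackets has type $p*(\epsilon_2q)*\dots*(\epsilon_mq)$ over $M$. This type equals $p$ if $m=1$, and lies in $Z$ if $m\geq2$. So, for $I\neq J$, we have $\varphi(a_I-a_J)$ if and only if $|I\triangle J|=1$. As $n$ was arbitrary, the relation $\varphi(x-y)$ is not cube-free.
\end{proof}

\begin{lemma}\label{absorb}
Let $r(y)$ be a global $M$-invariant type in finitely many variables, and let $h_0,\dots,h_n$ be $M$-definable functions with values in $G$ such that $h_i(r)\in\cS$ for all $i$. Let $a\models p$ and $B\models r|Ma$. Then there is $s\in\cS$ such that, for $d\models s|MaB$, the elements
\[a+h_i(B)+d\qquad(0\leq i\leq n)\]
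all have the same type over $MB$.
\end{lemma}
\begin{proof}
For $0\leq i\leq n$ and $s\in\cS$, let
\[\tau(i,s):=\tp\big(a+h_i(B)+d,\ B\,/M\big),\qquad\text{where }d\models s|MaB.\]
By invariance, $\tau(i,s)$ does not depend on the choice of $a\models p$, $B\models r|Ma$, or $d$, and it is continuous in $s$. We seek $s$ with $\tau(0,s)=\dots=\tau(n,s)$. Suppose that there is none. As $\cS$ is compact, there is a finite set $\Delta$ of formulas $\varphi(x,y)$ over $M$ such that
\begin{equation}\label{branch}
\text{for every }s\in\cS,\text{ two of the types }\tau(0,s),\dots,\tau(n,s)\text{ disagree on }\Delta.
\end{equation}

Take $B_1,\dots,B_N$ with $B_l\models r|MaB_1\dots B_{l-1}$. For $\eta\in\{0,\dots,n\}^N$, let
\[a_\eta:=a+h_{\eta_1}(B_1)+\dots+h_{\eta_N}(B_N).\]
Fix $l\in[N]$, and write $a_\eta=a'+h_{\eta_l}(B_l)+d'$, where $a'$ is the sum of the terms before $h_{\eta_l}(B_l)$ and $d'$ is the sum of the terms after it. Since every $h_i(r)$ lies in $\cS$, we have $a'\models p$. Also, $B_l\models r|Ma'$ and $d'\models s_{\eta,l}|Ma'B_l$, where
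\[s_{\eta,l}:=h_{\eta_{l+1}}(r)*\dots*h_{\eta_N}(r)\in\cS\]
(this is the type of $0$ when $l=N$). Therefore,
\[\tp(a_\eta,B_l/M)=\tau(\eta_l,s_{\eta,l}),\]
and $s_{\eta,l}$ depends only on $\eta_{l+1},\dots,\eta_N$.

Now choose the entries of $\eta$ in the order $\eta_N,\eta_{N-1},\dots,\eta_1$. At each stage, \eqref{branch} provides two values of $\eta_l$ for which the types $\tau(\eta_l,s_{\eta,l})$ disagree on $\Delta$. Allowing only these two values at each stage yields $2^N$ sequences. If $\eta\neq\eta'$ are among them and $l$ is the largest index at which they differ, then $(a_\eta,B_l)$ and $(a_{\eta'},B_l)$ disagree on $\Delta$. For large $N$, this contradicts Fact \ref{sauer}.
\end{proof}

\begin{prop}\label{finitestage}
Let $\bar a=(a_1,\dots,a_n)$ be a non-empty tuple of realisations of $p$, let $c$ be a finite tuple, and put $C:=M\bar ac$. Then there is $u\in\Inv$ extending $p$ such that $u|C$ is fixed under translation by $a_i-a_j$ for all $i,j\in[n]$.
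\end{prop}
\begin{proof}
By Fact \ref{heir}, $\tp(\bar a,c/M)$ has a global extension $r_0(\bar x,z)$ that is $M$-invariant and an heir over $M$. The restrictions of $r_0$ to the variables $x_1,\dots,x_n$ are all the same type $q\in\Inv$. Indeed, if $r_0$ contained $\varphi(x_i,b)\wedge\neg\varphi(x_j,b)$, then it would contain such a formula with $b\in M$, whereas $a_i$ and $a_j$ have the same type over $M$.

Apply Lemma \ref{undo} to $q$ to obtain $\epsilon$ and $t$. Let $r(\bar x,z,w)$ be the product of $r_0(\bar x,z)$ and $t(w)$, and define
\[h_0(\bar x,z,w):=0,\qquad h_i(\bar x,z,w):=\epsilon x_i+w\quad(i\in[n]).\]
Then $h_0(r)\in\cS$, and $h_i(r)=(\epsilon q)*t\in\cS$ for $i\in[n]$. Take $a\models p$ and $B\models r|Ma$. After applying an automorphism over $M$ to $a$ and $B$, we may assume that $B=(\bar a,c,e)$ for some $e\in G$. Let $s$ and $d$ be given by Lemma \ref{absorb}. Then the elements
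\[b_0:=a+d\qquad\text{and}\qquad b_i:=a+\epsilon a_i+e+d\quad(i\in[n])\]
all have the same type $p'$ over $C$. For $i,j\in[n]$, the element $a_i-a_j$ is definable over $C$ and equals $b_i-b_j$ or $b_j-b_i$. Hence translation by $a_i-a_j$ fixes $p'$.

Since $s\in\cS$, we have $b_0\models p$, so $p'$ extends $p$. Since $r_0$ is an heir and $(\bar a,c)\models r_0|Ma$, the type $\tp(a/C)$ is finitely satisfiable in $M$, and so extends to some $u_0\in\Inv$. As $d\models s|Ca$, we have $p'=\tp(a+d/C)=(u_0*s)|C$. Take $u:=u_0*s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cosetthm}]
Let $A\leq G$ be given by Corollary \ref{virtab}. Every coset of $A$ has a representative in $M$, so $p$ concentrates on $Ag$ for some $g\in G(M)$. Right translation by $g$ preserves $M$-invariance, stabilisers, and the set $H_p$. Replacing $G$ by $A$ and $p$ by $pg^{-1}$, we may thus assume that $G$ is abelian.

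For each pair $(\bar a,c)$ as in Proposition \ref{finitestage}, the types $u$ satisfying its conclusion form a non-empty closed subset of $\Inv$. These sets decrease as the tuples grow, so they have a common element $\hat p$. Then $\hat p$ extends $p$ and $H_p\subseteq\Stab(\hat p)$. Conversely, if $g\in\Stab(\hat p)$ and $b\models\hat p|Mg$, then both $b$ and $g+b$ realise $p$, so $g\in H_p$. Finally, $H_p$ is type-definable over $M$, being the image of $p(\UU)^2$ under an $M$-definable map.
\end{proof}

\section{Definable sets and linear Zarankiewicz bounds}
In this section, we translate Theorem \ref{cosetthm} into statements about definable sets, and prove Theorem \ref{introconverse}. We begin with functions. A map $f$ from a subset $X$ of a group to another group is a \textit{Freiman homomorphism of order $n$} if, for all $a_1,b_1,\dots,a_n,b_n\in X$,
\[a_1b_1^{-1}\cdots a_nb_n^{-1}=1\ \Longrightarrow\ f(a_1)f(b_1)^{-1}\cdots f(a_n)f(b_n)^{-1}=1.\]

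\begin{cor}\label{functions}
Let $T$ be cube-free, let $G,K$ be $M$-definable groups, and let $f:X\to K$ be an $M$-definable function with $X\subseteq G$.
\begin{enumerate}[(i)]
\item For each $p\in S_G(M)$ concentrating on $X$, there is a homomorphism $\theta:H_p\to K$, with type-definable graph, such that $f(a)=\theta(ab^{-1})f(b)$ for all $a,b\models p$.
\item For each $n$, there is a finite partition of $X$ into $M$-definable sets on each of which $f$ is a Freiman homomorphism of order $n$.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Theorem \ref{cosetthm} in $G\times K$ to the type of $(a,f(a))$, where $a\models p$. It shows that
\[\{(ab^{-1},f(a)f(b)^{-1}):a,b\models p\}\]
is a type-definable subgroup. If its first coordinate is $1$, then $a=b$, so its second coordinate is $1$ too. Hence it is the graph of a homomorphism on $H_p$, proving (i). In particular, $f$ is a Freiman homomorphism of order $n$ on $p(\UU)$, and so, by compactness, on some definable set in $p$. Finitely many of these sets cover $X$, proving (ii).
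\end{proof}

Say that $X\subseteq G$ is \textit{stable} if the relation $xy\in X$ is stable. For such sets, we recover the classical conclusion. The passage from types to sets follows the usual argument for one-based groups, using local stability theory as in \cite[Chapter 1]{Pillay}.

\begin{prop}\label{stablesets}
Let $T$ be cube-free, and let $G$ be a definable group. Every stable definable set $X\subseteq G$ is a Boolean combination of cosets of definable subgroups.
\end{prop}
\begin{proof}
Let $A\leq G$ be given by Corollary \ref{virtab}. Then $X$ is a finite union of sets $(Xg^{-1}\cap A)g$, and each $Xg^{-1}\cap A$ is a stable subset of $A$. So we may assume that $G$ is abelian.

Let $\cB$ be the Boolean algebra generated by the translates of $X$. Every member of $\cB$ is stable. By local stability, the Stone space of $\cB$ has finite Cantor--Bendixson rank, and $\{g:Y-g\in r\}\in\cB$ for every $Y\in\cB$ and every ultrafilter $r$ on $\cB$. Translation preserves rank. We prove the result for all $Y\in\cB$ by induction on the rank $\rho$ of $Y$, the empty set being trivial. Splitting $Y$ into finitely many pieces, we may assume that it lies in exactly one ultrafilter $r$ of rank $\rho$. Then
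\[K:=\{g\in G:r+g=r\}=\{g\in G:Y-g\in r\}\]
is a subgroup belonging to $\cB$.

Choose $M$ over which $G$, $X$, and $Y$ are defined, so that $r$ is $M$-invariant. Let $p\in S_G(M)$ contain all $M$-definable members of $r$, and take $\hat p$ from Theorem \ref{cosetthm}. The sets $\{g:X-g\in r\}$ and $\{g:X-g\in\hat p\}$ are definable and $M$-invariant, hence $M$-definable. They have the same points in $M$, so they are equal. Thus $r\subseteq\hat p$, and so $H_p=\Stab(\hat p)\subseteq K$. Fix $a\models p$, and let $C:=K+a\in\cB$. Then $p(\UU)\subseteq C$, so $C\in\hat p$ by compactness, and hence $C\in r$.

We claim that finitely many sets $Y-c$ with $c\in C$ cover $K$. If not, we can choose inductively
\[g_n\in K\setminus\bigcup_{i<n}(Y-c_i),\qquad c_n\in C\cap\bigcap_{j\leq n}(Y-g_j),\]
the last set being non-empty because it lies in $r$. Then $c_i+g_j\in Y$ if and only if $j\leq i$, contradicting the stability of $Y$.

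It follows that $C$ is covered by finitely many translates of $Y$ by elements of $K$. Each of these translates lies in no ultrafilter of rank at least $\rho$ other than $r$. Since $Y\triangle C\notin r$, the set $Y\triangle C$ is empty or has rank less than $\rho$. By induction, it is a Boolean combination of cosets of definable subgroups, and hence so is $Y$.
\end{proof}

\begin{remark}\label{sharp}
The theory of $(\R,+,<)$ is 1-semi-equational \cite{CM}. A half-line is not a Boolean combination of cosets, so stability is needed in Proposition \ref{stablesets}. The partition in Corollary \ref{functions}(ii) must also be allowed to depend on $n$. Indeed, let $G$ be $[0,1)$ with addition modulo $1$, and let $f:G\to(\R,+)$ be the inclusion. Then $f$ is not a Freiman homomorphism of order $n$ on any interval of length greater than $1/n$.
\end{remark}

We can now characterise one-based groups.

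\begin{theorem}\label{conversethm}
Let $T$ be the theory of an expansion of a group. The following are equivalent.
\begin{enumerate}[(i)]
\item $T$ is stable and one-based.
\item $T$ has linear Zarankiewicz bounds.
\item $T$ is stable and has a 1-semi-equational expansion.
\item $T$ is stable and cube-free.
\end{enumerate}
\end{theorem}
\begin{proof}
That (i) implies (ii) is the theorem of Chernikov and Starchenko \cite{CS}. Weakly normal relations are 1-semi-equations, so (i) implies (iii) by Fact \ref{HPfact}. Each of (ii) and (iii) implies (iv), by Proposition \ref{linearcube} and Theorem \ref{cubethm}. Finally, assume (iv). By Proposition \ref{stablesets}, every definable subset of every power of the group is a Boolean combination of cosets of definable subgroups, so (i) holds by Fact \ref{HPfact}.
\end{proof}

Although unstable theories never have linear Zarankiewicz bounds, Theorem \ref{cosetthm} gives such bounds for relations that are \textit{globally} $K_{t,t}$-free, and likewise in higher arity. Bounds of this kind were proved for linear o-minimal structures in \cite{BCSTT}, and for Presburger arithmetic and several other structures by Eleftheriou and Papadopoulos \cite{EP}.

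\begin{cor}
Let $T$ be cube-free, let $G_1,\dots,G_r$ be definable groups, and let $R\subseteq G_1\times\dots\times G_r$ be definable. Suppose that, for some $t$, the set $R$ contains no box $A_1\times\dots\times A_r$ with all $|A_i|=t$. Then there is $C$ such that
\[|R\cap(B_1\times\dots\times B_r)|\leq Cn^{r-1}\]
for all $n$ and all $n$-element sets $B_i\subseteq G_i$.
\end{cor}
\begin{proof}
Let everything be defined over $M$, and let $p$ be a type over $M$ concentrating on $R$. Identify $G_i$ with the $i$th coordinate subgroup of the product, and put $L_i:=H_p\cap G_i$, so that $L_1\times\dots\times L_r\subseteq H_p$. Suppose that each $L_i$ has a subset $A_i$ of size $t$. If $(b_1,\dots,b_r)$ realises $\hat p$ over $M$ and these sets, then $A_1b_1\times\dots\times A_rb_r\subseteq p(\UU)\subseteq R$, a contradiction.

So $|L_i|<t$ for some $i$, and each coset of $G_i$ contains fewer than $t$ realisations of $p$. By compactness, each coset of $G_i$ contains fewer than $t$ points of some definable set in $p$. That set has at most $(t-1)n^{r-1}$ points in $B_1\times\dots\times B_r$, and finitely many such sets cover $R$.
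\end{proof}

For stable expansions of a group $G$, the conclusion of Theorem \ref{cosetthm} for all powers of $G$ is equivalent to one-basedness, and hence to cube-freeness. We do not know whether it is equivalent to cube-freeness for all NIP expansions of groups.

\end{document}
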